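\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\val}{val}

\title{The Partial List Colouring Conjecture is Almost Always False}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Partial List Colouring Conjecture of Albertson, Grossman and Haas fails by a constant factor at every ratio where this is possible. If $0<r<1$ and $1/r$ is not an integer, then there is $\rho>0$ such that, for all large $k$, some connected $n$-vertex graph with list chromatic number $k$ has a $\lceil rk\rceil$-list assignment from which at most $(r-\rho)n$ vertices can be properly coloured. This cannot happen when $1/r$ is an integer. We also give a counterexample for every $k\geq3$.
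\end{abstract}

\section{Introduction}

Let $G$ be an $n$-vertex graph with list chromatic number $k$, and suppose that each vertex receives a list of only $\ell<k$ colours. How many vertices can still be properly coloured from their lists? The \emph{Partial List Colouring Conjecture} of Albertson, Grossman and Haas~\cite{AGH} asserts that the answer is at least $(\ell/k)n$.

Chappell~\cite{Chappell} obtained $6/7$ of the conjectured bound. Haas, Hanson and MacGillivray~\cite{HHM} obtained the bound $n/\lceil k/\ell\rceil$, which settles the case $\ell\mid k$. Further positive results appear in~\cite{Iradmusa,JMR}. Recently, Noel~\cite{Noel} disproved the conjecture for $(k,\ell)=(3,2)$ with a $14$-vertex graph in which only $9$ vertices can be coloured, and raised the problem of finding connected counterexamples with a large gap. His example leaves open whether the conjecture holds for larger $k$, at least asymptotically. We show that it does not.

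\begin{thm}
\label{th:main}
For every $\alpha>0$ there are $\rho>0$ and $k_0$ with the following property. Suppose that $k\geq k_0$, that $\alpha k\leq\ell<k$, and that $k/\ell$ is at distance at least $\alpha$ from every integer. Then there is a connected graph $G$ with list chromatic number $k$ and an $\ell$-list assignment from which at most $(\ell/k-\rho)|V(G)|$ vertices can be properly coloured.
\end{thm}

Letting $\alpha$ tend to zero, we see that the conjecture fails for a proportion $1-o(1)$ of the pairs $\ell<k\leq K$ as $K\to\infty$. Together with the bound of~\cite{HHM}, the theorem also determines the ratios at which the conjecture is asymptotically true.

\begin{cor}
Let $0<r<1$. The following statement holds if and only if $1/r$ is an integer: as $k\to\infty$, in every $n$-vertex graph with list chromatic number $k$, at least $(r-o(1))n$ vertices can be properly coloured from every $\lceil rk\rceil$-list assignment.
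\end{cor}

For small $k$, a direct generalisation of Noel's graph gives the following.

\begin{thm}
\label{th:small}
Let $\ell<k$. If some integer $t\geq2$ divides $\ell$, does not divide $k$, and satisfies $\ell/k>1-1/t$, then the conjecture fails for $(k,\ell)$. In particular, it fails for $(k,k-1)$ for every $k\geq3$.
\end{thm}

The idea behind Theorem~\ref{th:main} is that a repeated colour can be worth more than two different colours. Put $M=\lceil k/\ell\rceil$. Our graph has regions containing slightly oversized independent sets. With the bad $\ell$-lists, only one colour per region can use such a set, whereas $M$ colours of the same ``type'' can all do so. We show that every $k$-list assignment either is easy for another reason or, by the pigeonhole principle, has many $M$-tuples of colours of the same type. As $1/M<\ell/k$, the $k$-lists gain disproportionately.

The proof borrows a construction of Dudek and R\"odl~\cite{DR}, a list colouring argument of Kahn (see~\cite{Alon}) and the linearity test of Blum, Luby and Rubinfeld~\cite{BLR}. Related devices appear in recent work on multiple list colouring: Hu and Li~\cite{HL} use complements of Kneser graphs, and Gu and Xu~\cite{GX} use cliques indexed by binary vectors and tied together by linear relations.

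We prove Theorem~\ref{th:small} in Section~\ref{sec:small}. In Section~\ref{sec:graph} we construct the graph for Theorem~\ref{th:main} and bound its partial colourings, and in Section~\ref{sec:choose} we determine its list chromatic number.

\section{A Counterexample for Every $k$}
\label{sec:small}

Take independent \emph{terminals} $s_1,\dots,s_t$ and a copy $K_{\mathbf j}$ of $K_k$ for each $\mathbf j\in[t]^t$. In each copy, call $t-1$ vertices \emph{private} and join the others to all terminals. For $(k,t)=(3,2)$ this is the graph of~\cite{Noel}.

Give the terminals disjoint lists of size $\ell$, and split each list into $t$ equal parts. Give every vertex of $K_{\mathbf j}$ the union over $i$ of the $j_i$-th part of the list of $s_i$. At most $\ell$ vertices of each clique can be coloured. If all terminals are coloured, then some clique has $t$ colours that can appear only on its $t-1$ private vertices, so at most $\ell-1$ of its vertices are coloured. Hence at most $\ell t^t+t-1<(\ell/k)(kt^t+t)$ vertices can be coloured.

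Now let $L$ be a $k$-list assignment, and fix a non-private vertex $v_{\mathbf j}$ of each clique. We claim that the terminals can be coloured so that each $L(v_{\mathbf j})$ contains at most $t-1$ of the colours used. This is clear if two terminals can share a colour. Otherwise their lists are disjoint, and $v_{\mathbf j}$ rules out $\prod_i|L(s_i)\cap L(v_{\mathbf j})|<(k/t)^t$ of the $k^t$ colourings. The inequality is strict because $t\nmid k$, and the claim follows. Colour each clique greedily, starting with the $k-t$ non-private vertices other than $v_{\mathbf j}$, then $v_{\mathbf j}$, and then the private vertices. The graph contains $K_k$, so its list chromatic number is $k$. Taking $t=\ell=k-1$ gives the last assertion of Theorem~\ref{th:small}.

\section{The Main Counterexample}
\label{sec:graph}

\subsection*{Tools}

The first lemma is the construction of~\cite{DR}, with $s$ allowed to grow.

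\begin{lem}
\label{lem:blob}
If $w$ is large and $s\leq w^{1/20}$, then there is a $w$-vertex graph $F$ with independence number $s$ in which every set of at least $w^{3/4}$ vertices contains an independent set of size $s$.
\end{lem}

\begin{proof}
Take a prime $p$ with $w^{1/3}\leq p\leq2w^{1/3}$ and a generalised quadrangle of order $p$. It has $(p+1)(p^2+1)\leq16w$ points and as many lines, every point is on $p+1$ lines, two points are on at most one line, and there are no triangles. Keep $w$ points. Independently for each line, assign its points to $s$ parts uniformly at random. Make two points non-adjacent exactly when they lie in different parts of a common line. An independent set lies in one line, so it has size at most $s$. For a set $A$ of at least $w^{3/4}$ points, the probability that it misses a part of every line is at most $s^{16w}e^{-|A|p/s}=o(2^{-w})$. Take a union bound over $A$.
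\end{proof}

Let $q\geq6$ be even and let $E$ be the edge set of $K_q$. A \emph{star} is the set of all edges at a vertex, and a \emph{co-star} is its complement. For $y:E\to[0,\infty)$ and $S\subseteq E$, let $\nu_y(S)$ be the largest weight of a matching in $S$. Call $y$ \emph{level} if all perfect matchings have the same weight. Averaging over perfect matchings gives
\begin{equation}
\label{eq:match}
(q-1)\nu_y(S)\geq y(S),\quad\text{with equality only if $y1_S$ is level.}
\end{equation}

\begin{lem}
\label{lem:level}
If two non-zero level functions have disjoint supports, then their supports are a star and its co-star, and each function is constant on its support.
\end{lem}

\begin{proof}
A level function satisfies $y_{ab}+y_{cd}=y_{ac}+y_{bd}$ for distinct $a,b,c,d$. So $\phi_a=(y_{ab}+y_{ac}-y_{bc})/2$ does not depend on $b,c$, and $y_{ab}=\phi_a+\phi_b$. If all $\phi_a$ are non-negative and $y\neq0$, then the support contains a star. If some $\phi_a$ is negative, then all the others are positive, and the support contains a co-star. Two stars or co-stars are disjoint only if they are complementary, say with centre $v$. For the function supported on the star, $\phi_a=0$ for all $a\neq v$. For the other, $\phi_a=-\phi_v$ for all $a\neq v$.
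\end{proof}

\begin{lem}
\label{lem:stable}
Given $q$ and $\xi>0$, the following holds for all small enough $\eta>0$. Let $y$ be a probability vector on $E$, and let $n_S\in[0,16]$ for each non-empty $S\subseteq E$. Suppose that
\[
\sum_ey_e\Big|1-\sum_{S\ni e}n_S\Big|\leq2\eta\quad\text{and}\quad\sum_Sn_S\big((q-1)\nu_y(S)-y(S)\big)\leq2\eta .
\]
Then either $\big||E|y_e-1\big|\leq\xi/2$ for all $e$, or $\sum_{S:\,y(S)\geq0.4}n_S\geq1/2$.
\end{lem}

\begin{proof}
By compactness, it suffices to show that if $\eta=0$ and $y$ is not uniform, then $\sum_{S:\,y(S)\geq1/2}n_S\geq1$. Consider only sets with $n_S>0$. Each $y1_S$ is level by~\eqref{eq:match}, so $y=\sum_Sn_Sy1_S$ is level, and hence so is each $y1_{E\setminus S}$. If every $y(S)$ is $0$ or $1$, then we are done by considering an edge of positive weight. Otherwise, by Lemma~\ref{lem:level}, $y$ is positive and is constant on a star and on its co-star. This star is unique because $y$ is not uniform. So every $S$ is this star, this co-star or $E$. The star or the co-star has weight at least $1/2$, and we are done by considering one of its edges.
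\end{proof}

We also use the following form of the linearity test~\cite{BCHKS}: if $h:\F_2^d\to\F_2$ satisfies $h(a)+h(b)=h(a+b)$ for all but a proportion $\pi$ of the pairs $(a,b)$, then $h$ agrees with a linear function on all but a proportion $\pi$ of $\F_2^d$.

\subsection*{Parameters}

We may assume that $\alpha\leq1/2$. Put $\eps=\alpha^2/100$, $m=\lfloor k/\ell\rfloor$ and $M=m+1\leq2/\alpha$. The hypotheses of Theorem~\ref{th:main} give
\begin{equation}
\label{eq:ratio}
m\ell/k\leq1-100\eps\qquad\text{and}\qquad M\ell/k\geq1+100\eps .
\end{equation}
Choose constants, with $P$ an integer, such that
\[
1/k_0\ll1/P\ll\eta\ll\xi\ll1/q_0\ll\eps ,
\]
each being sufficiently small in terms of those to its right. The notation $o(\cdot)$ refers to $k\to\infty$.

Choose $d$ so that $N=2^{50d}$ satisfies $q_0\leq N/\ell<2^{50}q_0$. There is then a multiple $q$ of $4$ with $q_0\leq q\leq2^{51}q_0$ such that $\theta=2/q$ satisfies
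\begin{equation}
\label{eq:N}
(1+\eps)\ell\leq\theta N\leq(1+2\eps)\ell .
\end{equation}
A \emph{type} is one of the $N$ tuples $c=(c_1,\dots,c_{50})$ of vectors in $\F_2^d$. Let $I_0$ be the set of triples $i=(j,a,b)$ with $j\in[50]$ and $a,b\in\F_2^d$ linearly independent. The \emph{label} of $c$ at $i$ is $(c_j\cdot a,\,c_j\cdot b)\in\F_2^2$, and $\bit_i(c)=c_j\cdot a$ is regarded as an integer in $\{0,1\}$. Two distinct types have different bits at no fewer than $|I_0|/100$ indices $i$.

The set of \emph{coordinates} is $I=I_0\times\Z_P$, and the set of \emph{sites} is $X=I\times E$. For $\iota\in I$, write $X_\iota=\{\iota\}\times E$, which we identify with $E$. Set
\begin{gather*}
H=(q-1)|I|=\theta|X|,\qquad s=H-\lfloor H/(200Pq)\rfloor,\qquad\sigma=s/H,\qquad\delta=1-\sigma,\\
g=\frac{\theta\delta}{2P},\qquad\kappa=(1-10\eps)Mg,\qquad w=\lceil\sigma(1+\kappa)k\rceil,\qquad R=\Big\lfloor\frac{w}{2P}\Big\rfloor,\qquad R'=\lfloor\eps R\rfloor .
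\end{gather*}
Note that $H=\Theta(k^{1/25})$, that $|w-k|\leq\eps k$, and that $\delta$ and $g$ are bounded below by positive constants depending only on $\alpha$.

\subsection*{The lists}

Label the vertices of $K_q$ by $\F_2^2$, using each label $q/4$ times. Form a palette $C$ by including each type independently with probability $(\ell+\ell^{2/3})/(\theta N)$. For each $c\in C$ and $i\in I_0$, let $v_i(c)$ be a uniformly random vertex of $K_q$ whose label is that of $c$ at $i$. For a site $x=((i,\lambda),e)$, put
\[
L_0(x)=\{c\in C:v_i(c)\in e\}.
\]
The label at $i$ of a uniformly random type is uniform, so $|L_0(x)|$ has mean $\ell+\ell^{2/3}$. By the Chernoff bound, we may fix an outcome with $|L_0(x)|\geq\ell$ for all $x$ and $|C|\leq(1+o(1))\ell/\theta$. Each colour of $C$ is in the lists of exactly $H$ sites, and any two colours share a site in every coordinate.

A \emph{hub} is a site $((i,0),e)$ such that the two ends of $e$ have the same label. This is the label of the hub, and its first entry is the \emph{bit} of the hub. For each $i\in I_0$, every $c\in C$ is in the list of a hub in coordinate $(i,0)$, and every such hub has the label of $c$ at $i$.

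\subsection*{The graph}

Take disjoint sets $W_x$ of size $w$, one for each site. In each $W_x$, choose $R$ \emph{groups} of $P$ vertices and $R'$ single vertices, all disjoint. Give the vertices of each group distinct \emph{positions} in $\Z_P$. The $j$-th \emph{twisted region} is the union over all sites of the $j$-th group, and the $j$-th \emph{plain region} consists of the $j$-th single vertex of every site. The graph $G$ on $\bigcup_xW_x$ has the following edges.
\begin{itemize}
\item Each $W_x$ induces a copy of the graph $F$ from Lemma~\ref{lem:blob}, with edges added to make every group a clique.
\item If $L_0(x)\cap L_0(x')=\emptyset$, then there are no edges between $W_x$ and $W_{x'}$.
\item If $x\neq x'$ and $L_0(x)\cap L_0(x')\neq\emptyset$, then $u\in W_x$ and $u'\in W_{x'}$ are adjacent whenever they do not lie in a common region. In a common plain region they are non-adjacent. In a common twisted region, with positions $p$ and $p'$, they are adjacent exactly when one of the following holds, possibly after exchanging their roles:
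\begin{enumerate}[(T1)]
\item $x$ and $x'$ are hubs and $p\neq p'$;
\item $x$ is a hub with bit $b$ in a coordinate $(i,0)$, the site $x'$ is in coordinate $(i,\lambda)$, and $p'\neq p+\lambda b$.
\end{enumerate}
\end{itemize}
The graph $G$ has $n=wH/\theta$ vertices. It is connected, since any two colours of $C$ share a site.

Fix a twisted region, a type $c$ and $p\in\Z_P$. Let $J(c,p)$ consist of the vertex in position $p+\lambda\bit_i(c)$ at every site of every coordinate $(i,\lambda)$, omitting the hubs whose bit differs from $\bit_i(c)$. For fixed $c$, the sets $J(c,p)$ are independent and pairwise disjoint.

Put $w_0=w^{4/5}=o(k/H)$. Any $w_0$ vertices of $W_x$ include $w^{3/4}$ vertices with no two in the same group, and so contain an independent set of size $s$. Kahn's argument now gives the following.

\begin{lem}
\label{lem:kahn}
If $U\subseteq W_x$, then $G[U]$ is colourable from any lists of size at least $|U|/s+w_0$.
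\end{lem}

\begin{proof}
While some colour is in the lists of at least $w_0$ uncoloured vertices, use it on $s$ independent ones and delete it from all lists. This happens at most $|U|/s$ times. Afterwards each remaining list has at least $w_0$ colours and each colour is in fewer than $w_0$ such lists. Finish by Hall's theorem.
\end{proof}

\subsection*{Partial colourings}

Give every vertex of $W_x$ a list of $\ell$ colours from $L_0(x)$, and consider a proper partial colouring from these lists.

Suppose that the class $J$ of a colour $c$ has more than $s$ vertices. Then $J$ meets at least two sets $W_x$. All sites that it meets have $c$ in their lists, so $J$ lies in one region and has at most one vertex at each site. Thus $|J|\leq H$, and $J$ \emph{misses} fewer than $H-s$ of the $H$ sites whose lists contain $c$.

We claim that no region contains two such classes $J$ and $J'$, of colours $c\neq c'$. Together they miss fewer than $2(H-s)<|I_0|/100$ sites. So there is $i\in I_0$ with $\bit_i(c)\neq\bit_i(c')$ such that neither class misses a site in any coordinate $(i,\lambda)$. If the region is plain, then both classes contain its vertex at a common site of $c$ and $c'$ in coordinate $(i,0)$, which is impossible. If it is twisted, let $p$ and $p'$ be the positions of $J$ and $J'$ at hubs of coordinate $(i,0)$. By (T2), all vertices of $J$ in coordinate $(i,\lambda)$ have position $p+\lambda\bit_i(c)$, and those of $J'$ have position $p'+\lambda\bit_i(c')$. Since the bits differ, these positions coincide for some $\lambda$. The classes then share a vertex at a common site of $c$ and $c'$ in that coordinate. This proves the claim.

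Hence at most $|C|s+(R+R')\delta H$ vertices are coloured. By~\eqref{eq:ratio}, we have $(\ell/k)\kappa/(1+\kappa)\geq(1+3\eps)g$. The proportion of coloured vertices is therefore at most
\begin{equation}
\label{eq:gap}
\frac{\theta|C|\sigma}{w}+\frac{\theta\delta(R+R')}{w}\leq\frac{\ell/k}{1+\kappa}+(1+\eps)g+o(1)\leq\frac{\ell}{k}-2\eps g+o(1).
\end{equation}

\section{The List Chromatic Number}
\label{sec:choose}

Let $L$ be any $k$-list assignment of $G$. Using every colour on sets of size $s$ would colour about $\sigma k$ vertices of each $W_x$, slightly fewer than $w$. We make up the difference by using a proportion $\beta=1/100$ of the colours more efficiently. Put $\gamma=(1-8\eps)Mg$, so that $\gamma-\kappa=2\eps Mg$.

\subsection*{Plans}

For a colour $z$, let $f(z,x)$ be the proportion of vertices of $W_x$ whose lists contain $z$. Say that $z$ is \emph{thick} at $x$ if $f(z,x)\geq1/16$, and \emph{thin} otherwise. Let $S_z$ be the set of sites at which $z$ is thick, and define
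\[
T_x=|\{z:x\in S_z\}|,\qquad t_x=\sum_{z:\,x\notin S_z}f(z,x),\qquad\Delta_x=\sum_{z:\,x\in S_z}(1-f(z,x)).
\]
Since $\sum_zf(z,x)=k$, we have $T_x\leq16k$ and $T_x=k-t_x+\Delta_x$.

A \emph{packing} is a set of sites with pairwise disjoint lists $L_0$. Every matching within a coordinate is a packing. So a $1$-factorisation of $K_q$ gives a partition $\mathcal B$ of $X$ into $H$ packings.

An index $i\in I_0$ is a \emph{mismatch} between a colour $z$ and a type $c$ if $S_z$ contains a hub of coordinate $(i,0)$ whose bit is not $\bit_i(c)$. Let $\varphi(z)$ be a type with the fewest mismatches with $z$. Call $z$ \emph{large} if $|S_z|\geq H/2$. For each type $c$, divide the large colours with $\varphi(z)=c$ into \emph{bundles} of size $M$, leaving at most $m$ over.

A \emph{plan} assigns to each colour $z$ either a packing $A\subseteq S_z$, possibly empty, or one of the words \emph{plain} and \emph{twisted}. We require that at most $R'/(2\beta)$ colours are plain, and that the twisted colours form a union of at most $2(1-\eps)R/\beta$ bundles. The \emph{yield} $Y(z,x)$ is zero if $x\notin S_z$. For $x\in S_z$ it is defined as follows.
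\begin{itemize}
\item If $z$ is assigned $A$, then $Y(z,x)=s$ for $x\in A$, and $Y(z,x)=0$ otherwise.
\item If $z$ is plain, then $Y(z,x)$ is the proportion of the $R'$ single vertices of $W_x$ whose lists contain $z$.
\item If $z$ is twisted, then $Y(z,x)$ is the proportion of the $PR$ vertices in groups of $W_x$ whose lists contain $z$, except that it is zero if $x$ is a hub omitted from the sets $J(\varphi(z),p)$.
\end{itemize}
The \emph{value} of the plan at $x$ is
\[
\val(x)=2\beta\sigma t_x+\frac\beta2\Big(\sigma T_x+\sum_zY(z,x)\Big).
\]

\begin{lem}
\label{lem:key}
For every probability vector $y$ on $X$, some plan has $\sum_xy_x\val(x)\geq(\beta\sigma+\gamma)k$.
\end{lem}

\begin{proof}
Write $T$, $t$, $\Delta$ and $\val$ for the $y$-weighted averages over sites. For each colour $z$, put
\[
\mu_z=H\max_Ay(A),\qquad\ex_z=\mu_z-y(S_z),\qquad\Delta(z)=\sum_{x\in S_z}y_x(1-f(z,x)),
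\]
where the maximum is over packings $A\subseteq S_z$. The partition $\mathcal B$ shows that $\ex_z\geq0$. Also $\sum_zy(S_z)=T$ and $\sum_z\Delta(z)=\Delta$.

The plan that gives every colour a packing of maximum weight has
\[
\val=\beta\sigma\Big(k+t+\Delta+\frac12\sum_z\ex_z\Big).
\]
So we may assume that
\begin{equation}
\label{eq:small}
t,\ \Delta,\ \sum_z\ex_z\ \leq\ \zeta k,\qquad\text{where }\zeta=400\gamma\leq200M\theta\delta/P .
\end{equation}
We modify this plan by making some colours plain or twisted. Define the \emph{gain} of such a colour to be $\sum_xy_xY(z,x)-\sigma y(S_z)$. The new plan has $\val$ at least $\beta\sigma k$ plus $\beta/2$ times the total gain. It therefore suffices to achieve total gain $2\gamma k/\beta$. Call $z$ \emph{heavy} if $y(S_z)\geq1/3$.

\medskip\noindent\emph{Case 1: at least $\eps k$ colours are heavy.}
At least $\eps k/2\geq R'/(2\beta)$ heavy colours have $\Delta(z)\leq2\zeta/\eps$. Make $R'/(2\beta)$ of them plain. Since $w/R'\leq3P/\eps$, each has gain at least
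\[
\delta y(S_z)-\frac{w}{R'}\Delta(z)\geq\frac\delta3-\frac{1200M\theta\delta}{\eps^2}\geq\frac\delta4 .
\]
As $R'\geq\eps k/(3P)$, the total gain multiplied by $\beta/2$ is at least $R'\delta/16\geq\eps gk/(24\theta)\geq\gamma k$.

\medskip\noindent\emph{Case 2: fewer than $\eps k$ colours are heavy.}
In this case the constants implicit in $O(\cdot)$ do not depend on $P$ or $k$. So, by~\eqref{eq:small}, any $O(\zeta)$ term is at most $\eps\theta\delta$, and in particular is much smaller than $\eta$. Call a coordinate \emph{good} if $\big||X|y_x-1\big|\leq\xi$ for all of its sites $x$.

\medskip\noindent\textbf{Claim 1.} \emph{All but $O(\zeta|I|)$ coordinates are good.}

\smallskip
For a coordinate $\iota$, put
\[
u_\iota=|I|y(X_\iota),\qquad D_\iota=|I|\sum_{x\in X_\iota}y_x|T_x-k|,\qquad\Phi_\iota=\sum_z\big(\mu_z-|I|y(S_z\cap X_\iota)\big).
\]
By~\eqref{eq:match}, for every $z$ and $\iota$,
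\begin{equation}
\label{eq:local}
\mu_z\geq|I|(q-1)\nu_y(S_z\cap X_\iota)\geq|I|y(S_z\cap X_\iota).
\end{equation}
So $\Phi_\iota\geq0$. The mean of $D_\iota+\Phi_\iota$ over $\iota$ is at most $t+\Delta+\sum_z\ex_z\leq3\zeta k$. Hence all but $3\zeta|I|/\eta$ coordinates have $D_\iota+\Phi_\iota\leq\eta k$. We show that any such $\iota$ is good.

The quantity $\sum_z\mu_z-\Phi_\iota=|I|\sum_{x\in X_\iota}y_xT_x$ is within $D_\iota$ of $u_\iota k$, and $\sum_z\mu_z$ is within $2\zeta k$ of $k$. So $|u_\iota-1|\leq2\eta$. Apply Lemma~\ref{lem:stable} to the normalised restriction of $y$ to $X_\iota$, with $n_S=|\{z:S_z\cap X_\iota=S\}|/k$. The two sums in its hypothesis are at most $D_\iota/(u_\iota k)$ and $\Phi_\iota/(u_\iota k)$. Its second alternative would give $k/2$ colours with $\mu_z\geq0.39$. At most $20\zeta k$ of these have $\ex_z>0.05$, and the rest are heavy, contrary to the case assumption. So the first alternative holds, and $\iota$ is good. This proves Claim~1.

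\medskip
Call $z$ \emph{exceptional} if it is heavy, or $\ex_z>\zeta/\eps$, or $\Delta(z)>\zeta/\eps$. Fewer than $3\eps k$ colours are exceptional. Call $z$ \emph{typical} if it is not exceptional and $S_z$ meets a good coordinate.

\medskip\noindent\textbf{Claim 2.} \emph{Every typical colour $z$ is large, satisfies $|y(S_z)-\theta|\leq\eps\theta$, and has $O(\zeta|I|)$ mismatches with $\varphi(z)$.}

\smallskip
A single site in a good coordinate shows that $\mu_z\geq(1-\xi)\theta$. Also $\mu_z<0.4$, since $z$ is not exceptional. Call $\iota$ \emph{full} if it is good and $|I|y(S_z\cap X_\iota)\geq\mu_z-\xi$. The non-negative numbers $\mu_z-|I|y(S_z\cap X_\iota)$ have mean $\ex_z$. So all but $O(\zeta|I|)$ coordinates are full.

Let $\iota$ be full, and let $S=S_z\cap X_\iota$ have matching number $\nu$. By~\eqref{eq:local},
\[
(1-\xi)(q-1)\nu\leq|E|\mu_z\leq(1+\xi)|S|+\xi|E| .
\]
Thus $0\leq(q-1)\nu-|S|\leq3\xi|E|<1$. So $(q-1)\nu=|S|$, and $1_S$ is level by~\eqref{eq:match}. The bounds on $\mu_z$ give $0<|S|<|E|/2$. By Lemma~\ref{lem:level}, applied to $1_S$ and $1_{E\setminus S}$, the set $S$ is a star. It follows that $z$ is large and that $\mu_z\leq\theta+2\xi$, whence $|y(S_z)-\theta|\leq\eps\theta$.

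Fix $j\in[50]$. If the coordinate $((j,a,b),0)$ is full, then the star of $z$ there contains a hub, and all hubs in this star have the same label. This label specifies the values at $a$ and $b$ of a linear function on the span of $a$ and $b$. Any two functions obtained in this way, for the same $j$, agree wherever both are defined. Indeed, otherwise the two hubs would have disjoint lists $L_0$, giving $\mu_z\geq2(1-\xi)\theta$. So all of these functions extend to a single $h:\F_2^d\to\F_2$.

Let $\pi_j$ be the proportion of independent pairs $(a,b)$ for which $((j,a,b),0)$ is not full. Then $h(a)+h(b)=h(a+b)$ for all but a proportion $\pi_j+o(1)$ of all pairs. By the linearity test, there is $c_j\in\F_2^d$ such that $h(a)=c_j\cdot a$ for all but a proportion $\pi_j+o(1)$ of the vectors $a$. An index $(j,a,b)$ can be a mismatch between $z$ and $c=(c_1,\dots,c_{50})$ only if $((j,a,b),0)$ is not full or $h(a)\neq c_j\cdot a$. So the number of mismatches is at most twice the number of coordinates that are not full, plus $o(|I|)$. The choice of $\varphi(z)$ now gives Claim~2.

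\medskip
By~\eqref{eq:local}, the part of $S_z$ in any one coordinate has weight at most $\mu_z/|I|$. So a typical colour that is made twisted has gain at least
\begin{equation}
\label{eq:gain}
\delta y(S_z)-O(\zeta)-\frac{w}{PR}\Delta(z)\geq(1-2\eps)\theta\delta .
\end{equation}

It remains to find enough bundles. We have $\sum_zy(S_z)=T\geq(1-\zeta)k$, and exceptional colours contribute at most $3\eps k$ to this sum. By Claim~1, the sites outside good coordinates have total weight at most $2\xi$. So the colours for which $S_z$ meets no good coordinate contribute at most $32\xi k$. By Claim~2, there are therefore at least $(1-5\eps)k/\theta$ typical colours, all of them large.

At most $mN\leq(1-90\eps)k/\theta$ large colours are not in bundles, by~\eqref{eq:ratio} and~\eqref{eq:N}. Hence there are at least $\eps k/(\theta M)\geq4\eps k$ bundles. By Claim~1, $S_z$ meets a good coordinate for every large $z$, so every large colour is typical or exceptional. Thus at least $\eps k\geq2R/\beta$ bundles consist entirely of typical colours. Make $\lfloor2(1-\eps)R/\beta\rfloor$ of them twisted. By~\eqref{eq:gain}, the total gain multiplied by $\beta/2$ is at least
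\[
(1-4\eps)M\theta\delta R\geq(1-6\eps)Mgk\geq\gamma k .\qedhere
\]
\end{proof}

\subsection*{Colouring the graph}

There are finitely many plans. By Lemma~\ref{lem:key} and the minimax theorem, there is a probability distribution $\mathcal P$ on plans under which $\mathbb E\val(x)\geq(\beta\sigma+\gamma)k$ for every site $x$. For $v\in W_x$, let $\tau(v)$ be the number of colours of $L(v)$ that are thin at $x$. Note that $\sum_{v\in W_x}\tau(v)=wt_x$.

\medskip\noindent\emph{Step 1: roles.}
Treat each bundle, and each colour outside the bundles, independently. With probability $1-\beta$ it is \emph{reserved}, and with probability $\beta/2$ it is \emph{basic}. With probability $\beta/2$ it draws its own plan from $\mathcal P$ and takes the role prescribed by that plan. Each reserved or basic colour is \emph{sent} to the sites of a uniformly random member of $\mathcal B$. A colour whose role is a packing is sent to the sites of that packing.

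Let $N_x$ be the number of non-reserved colours that are thick at $x$ and sent to $x$. Let $Z_x$ be the total yield at $x$ of the colours that became plain or twisted. We may fix an outcome such that, for all $x$ and all $v\in W_x$:
\begin{enumerate}[(a)]
\item $L(v)$ contains at least $(1-\beta)k/H-o(k/H)$ reserved colours that are sent to $x$;
\item $L(v)$ contains at least $\beta\tau(v)/(2H)-o(k/H)$ basic colours that are thin at $x$ and sent to $x$;
\item $sN_x+Z_x\geq(\beta\sigma+\gamma)k-2\beta\sigma t_x-o(k)$;
\item at most $R$ bundles are twisted and at most $R'/2$ colours are plain.
\end{enumerate}
Indeed, (a)--(c) hold in expectation without the error terms. Each concerns a sum of at most $16k$ independent variables, bounded by $M$ in (a) and (b) and by $Ms$ in (c). Since $s\leq H=O(k^{1/25})$, Hoeffding's inequality and a union bound apply. The expectations in (d) are at most $(1-\eps)R$ and $R'/4$, so (d) follows from the Chernoff bound.

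\medskip\noindent\emph{Step 2: regions.}
Assign the plain colours to distinct plain regions uniformly at random, and use each on all vertices of its region whose lists contain it. Assign the twisted bundles to distinct twisted regions uniformly at random, and choose an independent uniform $p\in\Z_P$ for each. If a bundle consists of $z_1,\dots,z_M$, with $\varphi(z_j)=c$, then use $z_j$ on those vertices of $J(c,p+j)$ in its region whose lists contain $z_j$.

The expected number of vertices of $W_x$ coloured in this step is at least $Z_x$. Each vertex is coloured with probability at most $1/2$, since $M/P\leq1/2$ and at most half of the plain regions are used. Exchanging two regions or changing one value $p$ affects a bounded number of vertices of $W_x$. So we may apply the bounded differences inequality for permutations and independent variables~\cite{McDiarmid}. It gives an outcome in which, for every $x$, at least $Z_x-o(k)$ vertices of $W_x$ are coloured and the set $U_x$ of uncoloured vertices of $W_x$ satisfies
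\[
\sum_{v\in U_x}\tau(v)\geq wt_x/2-o(k^2).
\]

From now on, a colour is used only at the sites to which it was sent. These form a packing, so we may colour each $W_x$ separately.

\medskip\noindent\emph{Step 3: thin colours.}
Let $z$ be a basic colour that is thin at $x$ and sent to $x$. By Lemma~\ref{lem:kahn}, the vertices of $U_x$ whose lists contain $z$ can be partitioned into $\lfloor w/(15s)\rfloor$ independent sets, some possibly empty. Offer $z$ to one of these sets, chosen uniformly and independently for each $z$. Each vertex accepts one offer if it receives any.

By (b), a vertex $v\in U_x$ is coloured with probability at least $1-e^{-u}-o(1)$, where $u=15\beta\sigma\tau(v)/(2w)\leq0.08$. As $1-e^{-u}\geq0.9u$ in this range, some outcome colours at least $2\beta\sigma t_x-o(k)$ further vertices of $W_x$.

\medskip\noindent\emph{Step 4: thick colours.}
Go through the $N_x$ non-reserved colours that are thick at $x$ and sent to $x$. As long as fewer than $w/32$ vertices of $W_x$ are coloured, the next colour is in the lists of at least $w/32\geq w_0$ uncoloured vertices, and we use it on $s$ independent ones. Since $w/32>(\beta\sigma+\gamma)k$, it follows from (c) that at least $(\beta\sigma+\gamma)k-o(k)$ vertices of $W_x$ are now coloured.

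\medskip\noindent\emph{Step 5: reserved colours.}
At most $\sigma(1-\beta)k-(\gamma-\kappa)k+o(k)$ vertices of $W_x$ remain uncoloured. Recall that $s=\sigma H$, that $w_0=o(k/H)$, and that $\gamma-\kappa$ is bounded below by a positive constant. By (a) and Lemma~\ref{lem:kahn}, the remaining vertices can be coloured with the reserved colours sent to $x$.

\medskip
Thus $G$ is $k$-choosable. Finally, attach a copy of $K_k$ that shares exactly one vertex with $G$. The resulting graph is connected and has list chromatic number exactly $k$. Since $k=o(n)$, the bound~\eqref{eq:gap} is unaffected, whichever $\ell$-lists the new vertices receive. This proves Theorem~\ref{th:main}, with $\rho$ any positive constant lower bound for $\eps g$.

\medskip
We close with what remains open. It is natural to expect that the conjecture holds for a pair $(k,\ell)$ only when $\ell\mid k$. We have proved this in asymptotic form, but not for every pair. Theorem~\ref{th:main} does not apply when $k$ is small, when $\ell=o(k)$, or when $k/\ell$ tends to an integer, and Theorem~\ref{th:small} covers only some of these cases. The smallest pairs left undecided are $(5,2)$ and $(5,3)$. Our constant $\rho$ is also very small, and we do not improve the proportion $9/14$ of~\cite{Noel} for $(k,\ell)=(3,2)$.

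\end{document}
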